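\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\Arg}{Arg}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand\E{\mathcal{E}}
\newcommand\F{\mathcal{F}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\T{\mathbb{T}}
\newcommand\ep{\epsilon}

\title{On nearly circular refraction billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A particle is subject to a Keplerian attraction inside a planar domain and to a harmonic one outside, and is refracted at the interface. De Blasi and Terracini computed the return map of the disc, and found invariant curves, caustics and Aubry--Mather orbits for nearby domains.

We give a short proof of these three results. A first integral yields an explicit factorization of the return map, so that no boundary value problem or regularization is needed. The KAM theorem is used only for the invariant curves. The Aubry--Mather orbits are constructed directly, for $C^2$ boundaries and without Diophantine conditions.
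\end{abstract}

\maketitle

\section{Introduction and statement of the results}

This paper concerns a model, going back to \cite{DEK}, for a star moving around a black hole in a galaxy with a harmonic core. Given a domain $0\in D\subset\mathbb C$, the particle obeys $z''=\nabla V(z)$ and $|z'|^2=2V(z)$, where, with $r=|z|$,
\[
V=\begin{cases}
V_I(r)=\E+h+\mu/r&\text{in }D,\\
V_E(r)=\E-\omega^2r^2/2&\text{outside }D.
\end{cases}
\]
The tangential component of the velocity is conserved across $\partial D$ (Snell's law), and a particle which hits the origin bounces back along its ray. We assume
\[
\E+h,\ \mu,\ \omega>0,\qquad 0<V_E(1)\le V_I(1),
\]
and put $I_c=\sqrt{V_E(1)}$. The conditions on $V_E(1)$ are the ones needed for the formulas of Theorem \ref{circle} to make sense.

The stability of the radial orbits of this system is studied in \cite{DT1}, and its chaotic motions in \cite{BDT}. Nearly circular domains are the subject of the work of De Blasi and Terracini \cite{DT}. Our purpose is to give a simpler proof of its main results, \cite[Theorems 1.1--1.3]{DT}.

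The \emph{first return map} sends an exit from $D$ to the next one. An exit is described by its polar angle $\xi\in\T=\R/2\pi\Z$ and by the conjugate action $I$, defined in \eqref{action}.

\begin{thm}[Circular domains]\label{circle}
The first return map of the unit disc is
\begin{equation}\label{shift}
\F_0(\xi,I)=(\xi+\bar\theta(I),I),\qquad(\xi,I)\in\T\times(-I_c,I_c).
\end{equation}
Here $\bar\theta=f+g$, where $f$ and $g$ are odd, real analytic on $(-I_c,I_c)$, and given for $I>0$ by
\[
f(I)=\arccot\frac{\E-2I^2}{2I\sqrt{I_c^2-I^2}},\qquad
g(I)=2\arccos\frac{2I^2-\mu}{\sqrt{4(\E+h)I^2+\mu^2}}-2\pi .
\]
The function $\bar\theta$ has at most ten critical points.
\end{thm}

Now let $\F_\ep$ be the first return map of the domain $D_\ep$ bounded by
\[
\gamma_\ep(\xi)=R(\xi)e^{i\xi},\qquad R(\xi)=1+\ep\,\psi(\xi;\ep),
\]
where $\psi(\cdot\,;\ep)$ is bounded in $C^k(\T)$ uniformly in $\ep$. Here $k\ge2$ is real, and $C^k$ is a H\"older space if $k\notin\Z$. We use the lift of $\F_\ep$ which continues \eqref{shift}. The rotation number of an orbit $(\xi_j,I_j)_{j\in\Z}$ is $\lim\xi_j/j$.

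We write $\rho\in\mathcal D_\tau$ if there is $\sigma>0$ such that $|n\rho-2\pi m|\ge\sigma n^{-\tau}$ for all integers $m$ and $n\ge1$. An \emph{inner caustic} is a closed curve such that, if one inner arc of a trajectory is tangent to it, then all of them are. \emph{Outer caustics} are defined in the same way.

\begin{thm}[Invariant curves and caustics]\label{curves}
Let $\tau>1$ and $k>2\tau+2$. Suppose that $\bar\theta'(I_0)\ne0$ and $\rho_0=\bar\theta(I_0)\in\mathcal D_\tau$. Then, for all small $|\ep|$, the map $\F_\ep$ has a closed invariant curve of class $C^2$ with rotation number $\rho_0$. This curve generates an inner and an outer caustic, both regular simple closed curves of class $C^2$.
\end{thm}

The Diophantine class used in \cite{DT} is $\mathcal D_{3/2}$. For it our hypothesis reads $k>5$, exactly as in that paper. Other exponents are mentioned there in passing. Theorem \ref{curves} covers all of them when $\psi$ is smooth. For finite $k$ we claim only the stated range, whose threshold is sharp for general nearly integrable systems \cite{Wang}.

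An \emph{$(m,n)$-orbit} is an orbit with $(\xi_{j+n},I_{j+n})=(\xi_j+2\pi m,I_j)$ for all $j$.

\begin{thm}[Aubry--Mather orbits]\label{aubry}
Let $k\ge2$, and let $\rho_-<\rho_+$ be values of $\bar\theta$ such that $[\rho_-,\rho_+]$ contains no critical value of $\bar\theta$. There is $\bar\ep>0$ such that, whenever $|\ep|<\bar\ep$ and $\rho\in[\rho_-,\rho_+]$, the map $\F_\ep$ has an orbit with rotation number $\rho$. If $\rho=2\pi m/n$, it has at least two $(m,n)$-orbits.
\end{thm}

In \cite{DT} this is obtained for $k>5$ and Diophantine $\rho_\pm$.

\subsection{Analogies and differences with earlier arguments}

The only previous proof known to us is that of \cite{DT}, surveyed in \cite{DB}. It starts from arcs with prescribed endpoints. Their existence, uniqueness and transversality are obtained through the Levi-Civita regularization, the Cartan--Hadamard theorem and a selection by winding number. The intermediate crossing is then eliminated from a sum of two Jacobi lengths. Shifts and caustics are computed separately for the two potentials. Theorem \ref{aubry} is deduced by producing two KAM curves, straightening the annulus between them, and applying the Poincar\'e--Birkhoff and Aubry--Mather theorems.

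Here we label an arc by the direction of its axis and by its angular momentum. One formula, common to both potentials, relates this label to $(\xi,I)$. It shows that $\F_\ep$ is well defined, exact symplectic and of class $C^{k-1}$ (against $C^{k-2}$ in \cite{DT}). Theorem \ref{circle} comes from the case $\ep=0$, and the caustics come from the polar equation of the arcs. Theorem \ref{aubry} is proved without the KAM, Poincar\'e--Birkhoff or Aubry--Mather theorems.

The only deep result we quote is the general KAM theorem, on which \cite{DT} also relies. To know that an envelope is regular we need two derivatives of the invariant curve, so we use the version of \cite{Sal,Bou}. That version is stated for flows, and Appendix \ref{app} transfers it to maps.

Several ingredients are borrowed. The first integrals are the Laplace--Runge--Lenz vector and its harmonic analogue. The labels are essentially Delaunay's variables, and play the role of the coordinates on the space of lines for Birkhoff billiards \cite{Tab}. The splitting of a refraction into two canonical maps is known in optics for homogeneous media \cite{NW}. In the proof of Theorem \ref{aubry}, the monotone gradient flow is due to Angenent \cite{Ang} and Gol\'e \cite{Gol}, the passage to irrational rotation numbers follows Katok \cite{Kat}, and the confinement of the orbits is in the spirit of Bernstein and Katok \cite{BK}. For the extension of generating functions see \cite{MF}. Deducing KAM theorems for maps by suspension goes back to Douady \cite{Dou}.

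\section{Preliminaries and notation}

Formulas without a subscript $E$ or $I$ hold for both potentials.

\subsection{Snell's law and the action}

Put $p=z'/\sqrt2$, so that $|p|^2=V$, and write
\[
z=re^{i\theta},\qquad p=(p_r+iL/r)e^{i\theta}.
\]
Then $r'=\sqrt2\,p_r$ and $\theta'=\sqrt2\,L/r^2$. The angular momentum $L$ is constant between two crossings, and
\[
p_r=\pm q(r,L),\qquad q(r,L)=\sqrt{V(r)-L^2/r^2}.
\]
The sign $\pm$ will always be that of $p_r$. The \emph{action} of a crossing at $\gamma_\ep(\xi)$ is\footnote{This is the derivative of the Jacobi length with respect to the final angle, as in \cite{DT}. Using the unit tangent would divide $I$ by $|\dot\gamma_\ep(\xi)|$, which does not affect Theorems \ref{circle}--\ref{aubry}.}
\begin{equation}\label{action}
I=p\cdot\dot\gamma_\ep(\xi)=L\pm\dot R(\xi)\,q(R(\xi),L).
\end{equation}
Snell's law says that $(\xi,I)$ is the same on both sides of the boundary. Since $|p|$ is prescribed, $(\xi,I)$ and the direction of the crossing determine $p$ on either side.

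\subsection{Outer and inner arcs}

Let $|L|<I_c$, so that $q_E(1,L)$ and $q_I(1,L)$ are positive, and ignore the boundary for the moment. An \emph{outer arc} is the half ellipse described in the potential $V_E$ between two consecutive minima of $r$. An \emph{inner arc} is a whole branch of hyperbola described in $V_I$. For $L=0$ these degenerate to radial paths, travelled twice. Each arc has two \emph{halves}, on which $r$ is strictly monotone. They meet at the \emph{apsis}, which is the apocentre of an outer arc and the pericentre of an inner one.

Set
\[
(\kappa,c,b)=(2,\ \E,\ -\omega^2/2)\ \text{ for }V_E,\qquad
(\kappa,c,b)=(1,\ \mu,\ \E+h)\ \text{ for }V_I,
\]
and, where $q>0$, define
\begin{equation}\label{alpha}
\alpha(r,L)=\frac1\kappa\Arg\Big(c-2L^2r^{-\kappa}+2iLr^{1-\kappa}q(r,L)\Big).
\end{equation}
The number in brackets is real only for $L=0$, when it equals $c>0$. Hence its principal argument is real analytic, and it is odd in $L$.

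\begin{lemma}\label{label}
The angle $\varphi=\theta\pm\alpha(r,L)\in\T$ is constant along each arc, and
\begin{equation}\label{conic}
2L^2r^{-\kappa}=c-\sqrt{c^2+4bL^2}\,\cos\kappa(\theta-\varphi).
\end{equation}
\end{lemma}

\begin{proof}
For $V_E$ we have $p'=-\omega^2z/\sqrt2$, so $A=p^2+\omega^2z^2/2$ is constant. For $V_I$ we have $p'=-\mu e^{i\theta}/(\sqrt2\,r^2)$, so $A=\mu e^{i\theta}+2iLp$ is constant. In both cases $p_r^2=V-L^2/r^2$ gives
\[
Ae^{-i\kappa\theta}=c-2L^2r^{-\kappa}+2iLr^{1-\kappa}p_r
=\sqrt{c^2+4bL^2}\;e^{\pm i\kappa\alpha}.
\]
The real part of this identity is \eqref{conic}. Its argument shows that $\kappa\varphi$ is constant modulo $2\pi$, which settles the inner case.

On an outer arc, $\varphi$ is constant on each half by continuity. At the apocentre, $r^2$ is the larger root of $\E r^2-\omega^2r^4/2=L^2$, so $\E-2L^2/r^2=\omega^2r^2-\E>0$. Thus $\alpha\to0$ there, and the two constants agree.
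\end{proof}

For either potential, the arcs with a given $L$ are rotations of each other. So each pair $(\varphi,L)$ belongs to exactly one arc, and we call it the \emph{label} of that arc.

\section{First return map}

Let $J\subset(-I_c,I_c)$ be a compact interval, possibly a point. Constants may depend on $J$. We use the standard fact that being $O(\ep)$-close in $C^{k-1}$ to a smooth diffeomorphism is preserved by composition and inversion.

\begin{prop}\label{return}
For small $|\ep|$, the map $\F_\ep:(\xi_0,I_0)\mapsto(\xi_1,I_1)$ is defined on $\T\times J$, the form $I_1\,d\xi_1-I_0\,d\xi_0$ is exact there, and
\[
\F_\ep(\xi,I)=(\xi+\bar\theta(I),I)+O(\ep)\ \text{ in }C^{k-1},\qquad
\bar\theta(I)=2\alpha_E(1,I)-2\alpha_I(1,I).
\]
\end{prop}

\begin{proof}
Choose a compact interval $J'\subset(-I_c,I_c)$ with $J$ in its interior, and $\eta>0$ such that $q_E,q_I>0$ on the rectangle $Q=[1-\eta,1+\eta]\times J'$. A half arc with $L\in J'$ runs across the ring $|r-1|\le\eta$, which contains $\partial D_\ep$. By Lemma \ref{label} it passes through $\gamma_\ep(\xi)$ if and only if
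\begin{equation}\label{hit}
\varphi=\xi\pm\alpha(R(\xi),L).
\end{equation}
As a function of $\xi$, the right side has derivative $1+O(\ep)$, so it is a diffeomorphism of $\T$. Hence each half arc meets the boundary exactly once. It crosses transversally, outwards for the sign $+$ and inwards for the sign $-$.

Equation \eqref{action} can be solved for $L=I+O(\ep)$. Together with \eqref{hit}, it defines four diffeomorphisms $P_E^\pm,P_I^\pm$, which send a crossing to the label of its arc:
\[
P^\pm(\xi,I)=(\varphi,L)=(\xi\pm\alpha(1,I),I)+O(\ep)\quad\text{in }C^{k-1}.
\]
Motion along an arc preserves $(\varphi,L)$, and refraction preserves $(\xi,I)$. Therefore
\begin{equation}\label{factor}
\F_\ep=(P_I^+)^{-1}\circ P_I^-\circ(P_E^-)^{-1}\circ P_E^+ .
\end{equation}
Each factor moves the second coordinate by $O(\ep)$, so the composition is defined on $\T\times J$. The expansion of $\F_\ep$ follows.

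On a half with $p_r>0$ the sum $\theta+\alpha$ is constant, whence
\[
\partial_r\alpha=-\frac{d\theta}{dr}=-\frac{L}{r^2q}=\partial_Lq .
\]
Thus $q\,dr-L\,d\alpha$ is closed on $Q$, and equals $dW$ for some function $W(r,L)$. By \eqref{action} and \eqref{hit},
\[
I\,d\xi-L\,d\varphi=\pm\,d\big[W(R(\xi),L)\big].
\]
So each factor in \eqref{factor} is exact, and so is $\F_\ep$.
\end{proof}

\subsection{Variational approach}

We shall use generating functions on $\R^2$ of the form
\begin{equation}\label{S}
S(x,y)=S_0(y-x)+s(x,y),\qquad s(x+2\pi,y+2\pi)=s(x,y),
\end{equation}
where $S_0$ is smooth, and $S_0''$ is nowhere zero and constant outside a compact set.

\begin{prop}\label{gen}
Suppose that $\bar\theta'\ne0$ on $J$. For small $|\ep|$ there is a function \eqref{S}, with $S_0'(\bar\theta(I))=I$ on $J$ and $\|s\|_{C^k}=O(\ep)$, such that
\[
\F_\ep\big(x,-\partial_1S(x,y)\big)=\big(y,\partial_2S(x,y)\big)
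\]
whenever $y-x$ lies in a neighbourhood $U$ of $\bar\theta(J)$. Neither $S_0$ nor $U$ depends on $\ep$.
\end{prop}

\begin{proof}
Apply Proposition \ref{return} on a slightly larger interval, on which $\partial\xi_1/\partial I_0=\bar\theta'+O(\ep)\neq0$. Then $(x,y)=(\xi_0,\xi_1)$ serve as coordinates on a strip $y-x\in U'$, where $U'$ is a fixed compact interval with $\bar\theta(J)$ in its interior. On this strip both $I_0$ and $I_1$ equal $\bar\theta^{-1}(y-x)+O(\ep)$ in $C^{k-1}$.

By exactness, $I_1\,dy-I_0\,dx$ has a primitive which is invariant under $(x,y)\mapsto(x+2\pi,y+2\pi)$. Up to a constant, it equals $S_0(y-x)+s(x,y)$ with $S_0'=\bar\theta^{-1}$ and $\|s\|_{C^k}=O(\ep)$. Extend $S_0$ to $\R$ as required. Multiply $s$ by a fixed cut-off function of $y-x$, supported in $U'$ and equal to $1$ near $\bar\theta(J)$.
\end{proof}

\section{The unperturbed case: circular domain}

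\begin{proof}[Proof of Theorem \ref{circle}]
For $\ep=0$, Proposition \ref{return} gives \eqref{shift} with the odd analytic functions $f=2\alpha_E(1,\cdot)$ and $g=-2\alpha_I(1,\cdot)$. Their expressions are read from \eqref{alpha}, because
\[
\Arg(u+iv)=\arccot\frac uv=\pi-\arccos\frac{-u}{|u+iv|}\qquad(v>0).
\]
Since $V(1)=c+b$, differentiating \eqref{alpha} gives
\[
\kappa\,\frac{d}{dI}\alpha(1,I)=\frac{2\,(c^2+cb+2bI^2)}{(c^2+4bI^2)\sqrt{c+b-I^2}} .
\]
So $(f')^2$ and $(g')^2$ are quotients of a quadratic by a cubic in $X=I^2$, and the numerator of $(f')^2-(g')^2$ has degree at most five. It is not identically zero: $(g')^2$ has a pole at $X=-\mu^2/(4(\E+h))<0$, whereas the poles of $(f')^2$ are positive. Hence $f'+g'$ vanishes for at most five values of $I^2$.
\end{proof}

\section{Perturbations of the circle}

\subsection{Invariant sets for $\F_\ep$}

We use the KAM theorem in the following form, which is derived from \cite{Sal,Bou} in Appendix \ref{app}.

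\begin{thm}[KAM]\label{kam}
Fix $S_0$ as in \eqref{S}, $\tau>1$, $k>2\tau+2$ and $\rho\in\mathcal D_\tau$. If $\delta=\|s\|_{C^k}$ is small, the map $F:(x,-\partial_1S)\mapsto(y,\partial_2S)$ sends the graph of some $u\in C^2(\T)$ onto itself, with rotation number $\rho$. Moreover, $u\to S_0'(\rho)$ in $C^2$ as $\delta\to0$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{curves}: the invariant curve]
Apply Theorem \ref{kam} to the function given by Proposition \ref{gen} for $J=\{I_0\}$. We get a graph $I=u_\ep(\xi)$ with $u_\ep\to I_0$ in $C^2$. On it $y-x\to\rho_0$ uniformly, so $F=\F_\ep$ there for small $|\ep|$.
\end{proof}

The next result does not depend on Theorem \ref{kam}.

\begin{thm}\label{orbits}
Let $k\ge2$ and $\bar\theta'\ne0$ on $J$. There are $\bar\ep,C>0$ such that, for $|\ep|<\bar\ep$ and $I_*\in J$, the map $\F_\ep$ has an orbit with rotation number $\rho=\bar\theta(I_*)$ in the strip $|I-I_*|\le C\sqrt{|\ep|}$. If $\rho=2\pi m/n$, this strip contains two $(m,n)$-orbits.
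\end{thm}

\begin{proof}
Take $S$ from Proposition \ref{gen}. For every real $\rho$ we shall find a sequence $(x_j)_{j\in\Z}$ such that, for all $i,j\in\Z$,
\begin{gather}
\partial_2S(x_{j-1},x_j)+\partial_1S(x_j,x_{j+1})=0,\label{EL}\\
|x_{j+i}-x_j-i\rho|\le2\pi.\label{bound}
\end{gather}
These conditions are unchanged if $S$ is replaced by $-S$. So in Steps 1 and 2 we may assume that $\partial_1\partial_2S=-S_0''+O(\ep)<0$.

\smallskip
\emph{Step 1: $\rho=2\pi m/n$.} On the $n$-dimensional affine space of sequences with $x_{j+n}=x_j+2\pi m$, consider $\mathcal A(x)=\sum_{j=1}^nS(x_j,x_{j+1})$ and its negative gradient flow
\[
\frac{dx_j}{dt}=-\partial_2S(x_{j-1},x_j)-\partial_1S(x_j,x_{j+1}).
\]
The right side is globally Lipschitz, and increasing in $x_{j-1}$ and $x_{j+1}$. So if $v$ is the difference of two solutions and $M$ is large, $e^{Mt}v$ solves a linear system with nonnegative coefficients. Hence the forward flow preserves the componentwise order. It also commutes with the \emph{translations} $(T_{i,a}x)_j=x_{j+i}+2\pi a$, where $i,a\in\Z$, and these leave $\mathcal A$ invariant. Therefore it preserves the set
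\[
B=\{x:\ T_{i,a}x\ge x\ \text{ whenever }\ i\rho+2\pi a\ge0\}.
\]
This set is closed, convex and translation invariant, and it contains $(j\rho)_j$. If $x\in B$, the least admissible $a$ gives $x_{j+i}-x_j\ge i\rho-2\pi$. Using this for $i$ and $-i$ we get \eqref{bound}. In particular, $B$ is compact modulo translations.

Let $x^*$ minimize $\mathcal A$ on $B$. It is an equilibrium, since the flow preserves $B$ and $d\mathcal A/dt=-|\nabla\mathcal A|^2$. Its translates form an infinite discrete set. Suppose that they are the only equilibria in $B$. Then they are the only minimizers, so each is an isolated equilibrium and a strict local minimum of $\mathcal A|_B$. Each therefore has a nonempty basin of attraction which is open in $B$. By compactness, every trajectory in $B$ accumulates, modulo translations, at an equilibrium, and so it lies in one of these basins. The basins are disjoint, which contradicts the connectedness of $B$.

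Thus \eqref{EL}--\eqref{bound} have two solutions with $x_{j+n}=x_j+2\pi m$ which are not translates of each other.

\smallskip
\emph{Step 2: arbitrary $\rho$.} Approximate $\rho$ by numbers in $2\pi\mathbb Q$, and take solutions from Step 1 with $x_0\in[0,2\pi]$. By \eqref{bound}, a subsequence converges componentwise. Its limit satisfies \eqref{EL}--\eqref{bound}.

\smallskip
\emph{Step 3: confinement.} Let $d_j=x_{j+1}-x_j$. By \eqref{EL}, $S_0'(d_j)-S_0'(d_{j-1})=O(\ep)$, so $|d_j-d_{j-1}|\le C_1|\ep|$ with $C_1$ independent of $\rho$ and $j$. By \eqref{bound}, the mean of $d_j,\dots,d_{j+N-1}$ is within $2\pi/N$ of $\rho$. Hence
\[
|d_j-\rho|\le\inf_{N\ge1}\Big(\frac{2\pi}N+C_1N|\ep|\Big)=O\big(\sqrt{|\ep|}\big).
\]
So for small $|\ep|$, uniformly in $\rho\in\bar\theta(J)$, all the $d_j$ lie in $U$. Put
\[
I_j=-\partial_1S(x_j,x_{j+1})=S_0'(d_j)+O(\ep)=I_*+O\big(\sqrt{|\ep|}\big).
\]
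By \eqref{EL} and Proposition \ref{gen}, $(x_j,I_j)$ is an orbit of $\F_\ep$, and by \eqref{bound} its rotation number is $\rho$. Sequences which are not translates of each other give different orbits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{aubry}]
The sets $\bar\theta^{-1}(\rho_-)$ and $\bar\theta^{-1}(\rho_+)$ are finite by Theorem \ref{circle}. Choose a point in each, with no point of either set between them. The interval $J$ which they bound is mapped onto $[\rho_-,\rho_+]$. Hence $\bar\theta'\neq0$ on $J$, and Theorem \ref{orbits} applies.
\end{proof}

For small $|\ep|$, disjoint intervals $J$ give different orbits. So each monotone branch of $\bar\theta$ contributes separately, which also recovers the multiplicity count of \cite[\S5.2]{DT}.

\subsection{Caustics for the perturbed case}

\begin{proof}[Proof of Theorem \ref{curves}: the caustics]
We have $I_0\neq0$, because $\bar\theta(0)=0\notin\mathcal D_\tau$. Let $G$ be the graph of $u_\ep$. The outer arcs of the trajectories on $G$ are those with labels in $P_E^+(G)$, and the inner arcs are those with labels in $P_I^+(G)$. By the expansion of $P^+$, each of these two sets is a graph $L=\ell(\varphi)$, with $\ell\to I_0$ in $C^2$ as $\ep\to0$. By \eqref{conic}, the arc with label $(\varphi,\ell(\varphi))$ has the polar equation
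\[
r^{-\kappa}=w(\theta,\varphi):=\frac{c-\sqrt{c^2+4b\,\ell(\varphi)^2}\,\cos\kappa(\theta-\varphi)}{2\,\ell(\varphi)^2}.
\]
Its apsis is at $\theta=\varphi+\theta_*$, where $\theta_*=0$ for outer arcs and $\theta_*=\pi$ for inner ones.

If $\ell\equiv I_0$, then $\partial_\varphi w=0$ and $\partial_\varphi^2w\ne0$ at $\varphi=\theta-\theta_*$. For small $|\ep|$, the implicit function theorem therefore gives a solution $\varphi=\phi(\theta)$ of $\partial_\varphi w=0$ which is $C^1$-close to $\theta-\theta_*$. In particular, $\phi$ is a diffeomorphism of $\T$. The function $w_*(\theta)=w(\theta,\phi(\theta))$ is positive and satisfies
\[
w_*'(\theta)=\partial_\theta w(\theta,\phi(\theta)).
\]
The right side is $C^1$. So the polar graph $\Gamma=\{r^{-\kappa}=w_*(\theta)\}$ is a regular simple closed curve of class $C^2$. The same identity shows that, at the angle $\theta$, it is tangent to the arc with $\varphi=\phi(\theta)$. As $\phi$ is onto, every arc of the family touches $\Gamma$.

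The point of contact is close to the apsis, whose distance from the origin tends to a limit greater than $1$ for outer arcs and smaller than $1$ for inner ones. It thus lies on the part of the arc which the particle travels.

Conversely, the speed is determined by the position. So an arc tangent to $\Gamma$ belongs to the family, up to time reversal. Since $\F_\ep(G)=G$, so do all earlier and later arcs of the same kind on its trajectory. Hence $\Gamma$ is a caustic.
\end{proof}

\appendix

\section{Proof of Theorem \ref{kam}}\label{app}

We quote the following case of \cite[Theorem 2]{Sal}, in the form given by \cite[Theorems A and B]{Bou}. There the regularity and the convergence of the graph hold even in $C^{\tau+1}$.

\begin{thm}\label{salamon}
Let $\tau>1$ and $l>2\tau+2$. Let $\mathcal H_0$ be smooth near $y_0\in\R^2$, with invertible Hessian at $y_0$. Suppose that $\varpi=\nabla\mathcal H_0(y_0)$ satisfies $|\nu\cdot\varpi|\ge\sigma|\nu|^{-\tau}$ for some $\sigma>0$ and all $\nu\in\Z^2\setminus\{0\}$. Let $\Omega$ be a small ball centred at $y_0$.

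Then every Hamiltonian $\mathcal H$ on $(\R/\Z)^2\times\Omega$ which is close enough to $\mathcal H_0$ in $C^l$ has an invariant torus which is the graph of a $C^2$ function of the angles. The flow on it is conjugate, by a map close to the identity, to the linear flow with frequency $\varpi$. The function tends to $y_0$ in $C^2$ as $\mathcal H\to\mathcal H_0$ in $C^l$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{kam}]
Fix $l$ with $2\tau+2<l<k$. We realize $F$ as the time-one map of a $C^l$ Hamiltonian. To avoid losing a derivative, we switch $s$ on one dyadic block at a time.

The Littlewood--Paley decomposition gives $s=\sum_{j\ge1}s_j$, where the $s_j$ are smooth, have the periodicity of $s$, and satisfy
\begin{equation}\label{LP}
\|s_j\|_{C^\nu}\le C_\nu\,\delta\,2^{j(\nu-k)},\qquad\nu=0,1,2,\dots
\end{equation}
Let $\chi_j(t)$ increase smoothly from $0$ to $1$ within the interior of $\Delta_j=[1-\frac1j,1-\frac1{j+1}]$, with $|\chi_j^{(\nu)}|\le C_\nu j^{2\nu}$. For $0\le t\le1$ put
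\[
S^t(x,y)=S_0(y-x)+\sum_j\chi_j(t)s_j(x,y).
\]
Since $\partial_1\partial_2S^t=-S_0''+O(\delta)$ is bounded away from zero, $S^t$ generates a map $F_t$ of the cylinder. It is continuous in $t$, and $F_1=F$. For $t\in\Delta_j$, the Hamilton--Jacobi equation shows that the isotopy $F_t$ has the Hamiltonian
\[
K_j=-(\chi_j's_j)\circ\Phi^{-1},\qquad\Phi(x,y,t)=\big(y,\partial_2S^t(x,y),t\big).
\]

On $\R^2\times\Delta_j$ only $s_1,\dots,s_j$ occur in $S^t$. By \eqref{LP} and $k>2$, the derivatives of $\Phi$ of order $\nu\ge1$ are $O(2^{j(\nu-1)})$ there. So each derivative of positive order of the rescaled map $2^j\Phi(2^{-j}\,\cdot)$ is bounded uniformly in $j$. The same holds for its inverse, because the Jacobian is bounded away from zero. In the rescaled variables, $\chi_j's_j$ and each of its derivatives are $O(\delta j^22^{-jk})$. The chain rule now gives
\[
\|K_j\|_{C^\nu}\le C_\nu\,\delta\,j^2\,2^{j(\nu-k)}
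\]
for integer $\nu$, and by interpolation for $\nu=l$. Hence $\sum_j\|K_j\|_{C^l}=O(\delta)$.

Let $I_*=S_0'(\rho)$. Define $H_0$ by $H_0'=(S_0')^{-1}$ and $H_0(I_*)=0$, and let $\Theta_t$ be its flow, so that $F_0=\Theta_1$. The isotopy $\Theta_{t-1}\circ F_t$ joins the identity to $F$ and has the Hamiltonian
\[
H(\xi,I,t)=H_0(I)+\sum_jK_j\big(\Theta_{1-t}(\xi,I),t\big).
\]
Each term of the sum vanishes near $t=0$ and $t=1$, so it extends smoothly with period $1$ in $t$. Thus $H$ is $1$-periodic in $t$, and $H-H_0=O(\delta)$ in $C^l$ for bounded $I$.

Finally, let $Y$ be conjugate to $t$, and put $\mathcal H=e^{H+Y}$ and $\mathcal H_0=e^{H_0+Y}$. The orbits of $\mathcal H$ project to reparametrized orbits of $H$. At $(I,Y)=(I_*,0)$, the function $\mathcal H_0$ has gradient $(\rho,1)$ and Hessian determinant $H_0''(I_*)\ne0$. After the canonical rescaling $(\xi,I)\mapsto(\xi/2\pi,2\pi I)$, Theorem \ref{salamon} applies with $\varpi=(\rho/2\pi,1)$. The section $t=0$ of the resulting torus projects to a graph $I=u(\xi)$, which $F$ maps onto itself. Its rotation number is $\lim\xi/t=\rho$, and $u\to I_*$ in $C^2$ as $\delta\to0$.
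\end{proof}

\end{document}
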